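\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\SF}{\mathbf F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\bul}{\bullet}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MW}{MW}

\begin{document}

\title{Hodge isomorphism for fans in all bidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

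\begin{abstract}
The Hodge isomorphism theorem of Amini and Piquerez identifies the Chow ring of a saturated unimodular fan with the diagonal part of the tropical cohomology of its canonical compactification. Unless the fan is smooth, it leaves the bidegrees $p>q>0$ open. We extend the theorem to all bidegrees and all unimodular fans: the integral tropical cohomology ring is the cohomology of an explicit commutative algebra of \emph{conewise polynomial forms}. We also find the exact local condition under which the Chow rings of the star fans exhaust their cohomology.

We then prove two converses. The off-diagonal groups can be prescribed arbitrarily, provided those with $q=1$ are torsion-free, even for a tropical fan whose Chow ring satisfies integral Poincar\'e duality. Over the rationals, every finite-dimensional bigraded commutative algebra allowed by the vanishing part of the theorem is a subalgebra of the cohomology of a compactified tropical fan.
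\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper addresses two questions about fans with arbitrary singularities.

\begin{question}\label{q:main}\leavevmode
\begin{itemize}
\item What is the tropical cohomology ring of a compactified fan?
\item Which groups and which multiplicative relations occur in such a ring?
\end{itemize}
\end{question}

Let $N$ be a lattice with dual $M$, and let $\Sigma$ be a unimodular fan in $N_\R$. We write $e_\rho$ for the primitive vector of a ray $\rho$, $N_\sigma$ for the lattice spanned by a cone $\sigma$, and $M_\sigma$ for the dual of $N_\sigma$. The fan is \emph{saturated} if $\sum_{\eta\supseteq\sigma}N_\eta$ is a direct summand of $N$ for every $\sigma$. It is \emph{tropical} if it is pure dimensional and balanced with all weights equal to one. Its \emph{Chow ring} $A^\bul(\Sigma)$ is generated over $\Z$ by variables $x_\rho$ indexed by the rays, modulo the monomials not supported on a cone and the linear forms $\sum_\rho\ell(e_\rho)x_\rho$ for $\ell\in M$.

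Let $H^{p,q}(\comp\Sigma)$ be the integral tropical cohomology \cite{IKMZ} of the canonical compactification $\comp\Sigma$. For saturated $\Sigma$, the \emph{Hodge isomorphism theorem} of Amini and Piquerez \cite[Theorem 1.3]{AP21} gives a ring isomorphism and a vanishing statement:
\begin{equation}\label{eq:AP}
A^\bul(\Sigma)\simeq\bigoplus_pH^{p,p}(\comp\Sigma),\qquad H^{p,q}(\comp\Sigma)=0\quad\text{if $p<q$ or $p>q=0$.}
\end{equation}
With rational coefficients, this holds for all simplicial fans \cite[Theorem 1.1]{AP24}. The remaining groups, those with $p>q>0$, vanish if $\Sigma$ is a \emph{smooth} tropical fan, meaning that all its star fans $\Sigma^\sigma$ satisfy tropical Poincar\'e duality \cite[Theorem 1.4]{AP21}. They need not vanish otherwise: for the fan over the edges of a cube, $H^{2,1}$ has rank two \cite[Section 11.1]{AP21}.

\subsection{The cohomology ring of a unimodular fan}\label{sec:intro-K}

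The tropical coefficient group $\SF^k(\sigma)$ can be described as the group of families $(\alpha_\eta)_{\eta\supseteq\sigma}$ of integral forms $\alpha_\eta\in\ext^kM_\eta$ which are the restrictions of a single element of $\ext^kM_\Q$. Such families can be multiplied. They can be contracted with a vector $v\in N_\sigma$, an operation we denote by $\iota_v$, and they can be restricted to $\SF^k(\sigma')$ for $\sigma'\supseteq\sigma$. Set
\[K^{p,q}(\Sigma):=\bigoplus_{\deg x^a=q}x^a\,\SF^{p-q}(\sigma(a)),\]
where $x^a$ runs over the monomials in the $x_\rho$ whose support is a cone $\sigma(a)$ of $\Sigma$. On $K(\Sigma)=\bigoplus_{p,q}K^{p,q}(\Sigma)$ we define a product, and a differential of bidegree $(0,1)$, by
\begin{equation}\label{eq:K}
(x^a\alpha)(x^b\beta)=x^{a+b}\,\alpha\wedge\beta,\qquad\kappa(x^a\alpha)=\sum_\rho x_\rho x^a\,\iota_{e_\rho}\alpha.
\end{equation}
A term on the right is zero if its monomial is not supported on a cone. Otherwise, the forms in it are first restricted to that cone. One may think of $K(\Sigma)$ as an algebra of conewise polynomial differential forms, and of $\kappa$ as contraction with the Euler vector field.

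\begin{thm}[Hodge isomorphism in all bidegrees]\label{thm:model}
For every unimodular fan $\Sigma$, there is an isomorphism of bigraded rings
\[H\bigl(K(\Sigma),\kappa\bigr)\simeq H^{\bul,\bul}(\comp\Sigma)\]
compatible with restriction to subfans. It is induced by quasi-isomorphisms of differential graded rings joining $K(\Sigma)$ to the tropical cochains of $\comp\Sigma$.

The same holds for a simplicial fan, with coefficients in any subring of $\Q$ in which the indices $[N_\sigma:\sum_{\rho\subseteq\sigma}\Z e_\rho]$ are invertible.
\end{thm}

The theorem contains \eqref{eq:AP}. Indeed, $K^{p,q}=0$ for $p<q$. The map $\kappa$ is injective on $K^{p,0}$ for $p>0$, since a form of positive degree on a cone is determined by its contractions with the rays. Finally, $\bigoplus_pK^{p,p}$ is the Stanley--Reisner ring of $\Sigma$, and the coboundaries in it are spanned by the elements $x^a\sum_\rho\ell(e_\rho)x_\rho$ with $\ell\in\SF^1(\sigma(a))$. For a saturated fan every such $\ell$ comes from $M$, so the quotient is the Chow ring.

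The additive structure of $H^{\bul,\bul}(\comp\Sigma)$ was already accessible through the cubical complex of \cite[Section 7]{AP21} and \cite[Theorem 1.7]{AP24}, see also Mikami \cite{Mik26}. That complex sits inside $K(\Sigma)$ but is not closed under products, and Amini and Piquerez treat the product on the diagonal by a separate calculation. With real coefficients, an infinite-dimensional commutative model is given by superforms \cite{JSS19}. Our definition of $K(\Sigma)$ is modelled on toric topology. Replacing each $\SF^\bul(\sigma)$ by $\ext^\bul M$ gives the Koszul complex of the Stanley--Reisner ring, which computes the singular cohomology of the complex toric variety; see Buchstaber--Panov \cite{BP15}, Franz \cite{Fra19}, and, for Bergman fans, Binder \cite{Bin24}. Franz shows that the product then needs a correction at the prime $2$. No correction is needed in Theorem~\ref{thm:model}.

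\subsection{A local criterion}

Smoothness forces the local cohomology of the sheaves $\SF^p$ to vanish in degrees below $\dim\Sigma$, and it is nearly characterized by this, as shown by Aksnes \cite{Aks21}. For the Chow rings to give all of the cohomology, vanishing in degrees below $p$ is the exact requirement.

\begin{thm}[Criterion for the full Hodge isomorphism]\label{thm:criterion}
For a saturated unimodular fan $\Sigma$, the following are equivalent.
\begin{enumerate}
\item The map $A^\bul(\Sigma^\sigma)\to H^{\bul,\bul}(\comp{\Sigma^\sigma})$ is an isomorphism for every $\sigma\in\Sigma$.
\item $H^{p,q}_c(\Sigma^\sigma)=0$ for every $\sigma\in\Sigma$ and all $q<p$.
\item $H^q_{\{x\}}(|\Sigma|,\SF^p)=0$ for every point $x$ of the support $|\Sigma|$ and all $q<p$.
\end{enumerate}
When they hold, the algebra of tropical cochains of $\comp\Sigma$ is formal over $\Z$.
\end{thm}

\subsection{Groups and rings which occur}

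Our answer to the second part of Question~\ref{q:main} consists of two converses to \eqref{eq:AP}. The first gives the complete list of possibilities for the off-diagonal groups.

\begin{thm}[Realization of groups]\label{thm:groups}
Let $d\geq2$, and let $G^{p,q}$, for $0<q<p\leq d$, be finitely generated abelian groups. There is a unimodular fan $\Sigma$ with
\[H^{p,q}(\comp\Sigma)\simeq G^{p,q}\qquad\text{for all }0<q<p\leq d\]
if and only if the groups $G^{p,1}$ are torsion-free. In that case, one can take for $\Sigma$ a saturated tropical fan of dimension $d$ whose Chow ring satisfies Poincar\'e duality over $\Z$.
\end{thm}

This settles two points left open in \cite{AP21}. Section 11.5 there asks for fans with torsion in $H^{p,q}(\comp\Sigma)$ for $p>q$. A remark in Section 6.7 notes that no fan was known to combine nonzero off-diagonal cohomology with integral Poincar\'e duality of the Chow ring.

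In the second converse, commutativity is meant in the graded sense for the total degree $p+q$.

\begin{thm}[Realization of subrings]\label{thm:rings}
Let $B=\bigoplus_{p,q\geq0}B^{p,q}$ be a finite-dimensional bigraded commutative $\Q$-algebra with $B^{0,0}=\Q$. There is a unimodular fan $\Sigma$ with an embedding of bigraded algebras $B\hookrightarrow H^{\bul,\bul}(\comp\Sigma,\Q)$ if and only if $B^{p,q}=0$ whenever $p<q$ or $p>q=0$. In that case, $\Sigma$ can be taken to be tropical.
\end{thm}

Embedding cannot be replaced by isomorphism here, even if the diagonal part of $B$ is a Chow ring. This follows from a further vanishing result, Proposition~\ref{prop:free}. We do not classify the cohomology rings up to isomorphism.

\subsection{Organization of the paper}

After the reminders of Section~\ref{sec:prel}, we prove Theorems~\ref{thm:model} and~\ref{thm:criterion} in Section~\ref{sec:model}. Section~\ref{sec:operations} studies operations which enlarge a fan with a controlled effect on its homology. Theorems~\ref{thm:groups} and~\ref{thm:rings} are proved in Sections~\ref{sec:groups} and~\ref{sec:rings}. Section~\ref{sec:examples} contains examples and the additional vanishing result.

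\subsection{Basic notations}

Fans are finite and rational. We identify a simplicial cone $\sigma$ with its set of rays, so that $|\sigma|$ is its dimension. We write $\Sigma_k$ for the set of $k$-dimensional cones, $x_\sigma=\prod_{\rho\in\sigma}x_\rho$, and $\MW_k(\Sigma)$ for the group of Minkowski weights, that is, of balanced integer weights on $\Sigma_k$. Coefficients are integers except in Section~\ref{sec:rings} and where $\Q$ is indicated.

\section{Preliminaries}\label{sec:prel}

We recall what we need from \cite{AP21}. The fan $\Sigma$ is simplicial in this section.

\subsection{Canonical compactification and tropical cohomology}

The space $\comp\Sigma$ is a cubical complex. It has a face $\square^\tau_\sigma$ of dimension $|\sigma|-|\tau|$ for each pair of cones $\tau\subseteq\sigma$. The faces of $\square^\tau_\sigma$ are the $\square^{\tau'}_{\sigma'}$ with $\tau\subseteq\tau'\subseteq\sigma'\subseteq\sigma$, and the vertices of $\comp\Sigma$ are the points $\infty_\tau=\square^\tau_\tau$. The open faces with a given $\tau$ form a copy of the star fan $\Sigma^\tau$, which lives in $(N/N_\tau)_\R$. Put
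\[\SF_k(\square^\tau_\sigma)=\sum_{\eta\supseteq\sigma}\ext^k(N_\eta/N_\tau)\subseteq\ext^k(N/N_\tau),\qquad\SF^k(\square^\tau_\sigma)=\Hom(\SF_k(\square^\tau_\sigma),\Z).\]
When $\tau$ is the zero cone we write $\SF_k(\sigma)$ and $\SF^k(\sigma)$. This agrees with the description in the introduction, because every homomorphism $\SF_k(\sigma)\to\Z$ extends to a rational $k$-form.

\begin{lemma}\label{lem:split}
The choice of a complement of $N_\tau$ in $N$ gives ring isomorphisms
\[\SF^\bul(\sigma)\simeq\ext^\bul M_\tau\otimes\SF^\bul(\square^\tau_\sigma)\qquad(\sigma\supseteq\tau)\]
which commute with restrictions. Contraction by a vector of $N_\tau$ acts on the first factor, and the inclusion of the second factor is the pull-back by $N\to N/N_\tau$.
\end{lemma}

\begin{proof}
If $N=N_\tau\oplus N'$, then $N_\eta=N_\tau\oplus(N_\eta\cap N')$ for all $\eta\supseteq\tau$. Hence $\SF_\bul(\sigma)=\ext^\bul N_\tau\otimes\SF_\bul(\square^\tau_\sigma)$, and we dualize.
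\end{proof}

A \emph{cellular sheaf} $\mathcal S$ on $\comp\Sigma$ is given by groups $\mathcal S(\delta)$ and compatible maps $\mathcal S(\delta')\to\mathcal S(\delta)$ for $\delta'$ a face of $\delta$. Its cohomology is computed by the cellular complex $\bigoplus_\delta\mathcal S(\delta)$. It is also computed by the \v Cech complex $\check C(\mathcal S)$ of the cover by open stars of vertices. Indeed, the nonempty intersections in this cover are open stars of faces, on which cellular sheaves are acyclic.

The groups $\SF^p(\delta)$ form a cellular sheaf, and $H^{p,q}(\comp\Sigma)=H^q(\comp\Sigma,\SF^p)$. The \emph{tropical cochain algebra} is $\check C(\SF^\bul)$ with the cup product, where $\SF^p$ is placed in degree $p$. Thus the cohomology is commutative for the total degree. Other conventions change a product by a sign which depends only on the bidegrees.

\subsection{Smooth fans and linear spaces}\label{sec:linear}

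We say that the Chow ring of a unimodular tropical fan of dimension $d$ satisfies \emph{Poincar\'e duality} if it is torsion-free and the pairings $A^k\times A^{d-k}\to\Z$, $(a,b)\mapsto\deg(ab)$, are perfect. We use the following results of \cite[Section 1.1 and Theorem 7.2]{AP21}.

\begin{thm}[Amini--Piquerez]\label{thm:AP}
A fan with the support of the Bergman fan of a matroid is smooth, and products of smooth fans are smooth. If $\Sigma$ is a smooth saturated unimodular tropical fan, then $A^\bul(\Sigma)\simeq H^{\bul,\bul}(\comp\Sigma)$, and $A^\bul(\Sigma)$ satisfies Poincar\'e duality.
\end{thm}

For a finite set $E$, let $N(E)=\Z^E/\Z(1,\dots,1)$. Every subset of $E$ spans a direct summand of $N(E)$. For $0<d<|E|$, the \emph{linear space} $L_d(E)$ is the fan in $N(E)_\R$ whose cones are the subsets of $E$ of size at most $d$. It is saturated and unimodular, and it has the support of the Bergman fan of a uniform matroid. Its cohomology is therefore its Chow ring $\Z[t]/(t^{d+1})$.

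\section{Hodge isomorphism in all bidegrees}\label{sec:model}

To prove Theorem~\ref{thm:model}, we realize $K(\Sigma)$ as the global sections of a multiplicative acyclic resolution of $\SF^\bul$.

\subsection{The Koszul resolution}

Define a cellular sheaf of bigraded rings $\cK$ on $\comp\Sigma$ by
\[\cK^{p,q}(\square^\tau_\sigma):=\Sym^q(M_\tau)\otimes\SF^{p-q}(\sigma).\]
For $\tau\subseteq\tau'\subseteq\sigma'\subseteq\sigma$, the map $\cK(\square^{\tau'}_{\sigma'})\to\cK(\square^\tau_\sigma)$ is the tensor product of the restrictions $\Sym M_{\tau'}\to\Sym M_\tau$ and $\SF^\bul(\sigma')\to\SF^\bul(\sigma)$.

On $\cK(\square^\tau_\sigma)$ put $\kappa=\sum_im_i\otimes\iota_{v_i}$, where $(v_i)$ and $(m_i)$ are dual bases of $N_\tau$ and $M_\tau$. This is an odd derivation of square zero. If an element $\varphi$ is viewed as a polynomial map $N_\tau\to\SF^\bul(\sigma)$, then $(\kappa\varphi)(v)=\iota_v\varphi(v)$. So $\kappa$ does not depend on the bases and commutes with restrictions. Pull-back of forms by $N\to N/N_\tau$ defines a morphism of sheaves of differential graded rings $\SF^\bul\to\cK$, where $\SF^\bul$ has the zero differential.

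\begin{lemma}[Poincar\'e lemma]\label{lem:poincare}
The sequence $0\to\SF^p\to\cK^{p,0}\to\dots\to\cK^{p,p}\to0$ is exact.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}, the complex $\cK(\square^\tau_\sigma)$ is the tensor product of the Koszul complex $\Sym M_\tau\otimes\ext^\bul M_\tau$ with the free abelian group $\SF^\bul(\square^\tau_\sigma)$. The cohomology of this Koszul complex consists of the constants.
\end{proof}

The next argument filters cochains by the larger cone $\sigma$, as Amini and Piquerez do with their fine double complex \cite[Section 7]{AP21}.

\begin{lemma}[Acyclicity]\label{lem:acyclic}
If $\Sigma$ is unimodular, the sheaves $\cK^{p,q}$ have no higher cohomology, and the differential graded ring of global sections of $\cK$ is $K(\Sigma)$.
\end{lemma}

\begin{proof}
Let $(x_\rho)_{\rho\in\tau}$ be the basis of $M_\tau$ dual to $(e_\rho)_{\rho\in\tau}$. Restriction to a face of $\tau$ sends each monomial to itself or to zero. Hence
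\[\cK^{p,q}=\bigoplus_{\deg x^a=q}x^a\,\mathcal G^{p-q}_{\sigma(a)},\qquad\text{where}\quad\mathcal G^k_\gamma(\square^\tau_\sigma)=\begin{cases}\SF^k(\sigma)&\text{if }\gamma\subseteq\tau,\\0&\text{otherwise.}\end{cases}\]
The cellular complex of $\mathcal G^k_\gamma$ is $\bigoplus_{\gamma\subseteq\tau\subseteq\sigma}\SF^k(\sigma)$. Filter it by $|\sigma|$. In the associated graded complex, the differential fixes $\sigma$ and removes from $\tau$ a ray not in $\gamma$. The summand of $\sigma$ is thus $\SF^k(\sigma)$ tensored with one copy of the complex $\Z\xrightarrow{\sim}\Z$ for each ray of $\sigma\setminus\gamma$. It is acyclic unless $\sigma=\gamma$. It follows that $\mathcal G^k_\gamma$ has no higher cohomology, and that evaluation at $\infty_\gamma$ identifies its global sections with $\SF^k(\gamma)$.

The global sections of $\cK^{p,q}$ are therefore $K^{p,q}(\Sigma)$. The value of $x^a\alpha$ at $\square^\tau_\sigma$ is $x^a\otimes\alpha|_\sigma$ if $\sigma(a)\subseteq\tau$, and zero otherwise. Since $\kappa=\sum_{\rho\in\tau}x_\rho\otimes\iota_{e_\rho}$ on this face, the product and the differential are those of \eqref{eq:K}.
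\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}

Consider the morphisms of differential graded rings
\[K(\Sigma)\longrightarrow\check C(\cK)\longleftarrow\check C(\SF^\bul),\]
where the middle term is the total complex. The first is a quasi-isomorphism by Lemma~\ref{lem:acyclic}, and the second by Lemma~\ref{lem:poincare}. Both preserve $p$ and commute with restriction to subfans.

Unimodularity was used only to know that $(e_\rho)_{\rho\in\tau}$ is a basis of $N_\tau$. For a simplicial fan, this holds once the indices in the statement are inverted. \qed

\subsection{Proof of Theorem~\ref{thm:criterion}}

Condition (1) says that $H^{p,q}(\comp{\Sigma^\sigma})=0$ for all $\sigma$ and all $q<p$. Both (1) and (2) pass to star fans. In proving their equivalence, we may therefore assume by induction on the dimension that both hold at every nonzero cone. The compactly supported cochains $C^{p,\bul}_c(\Sigma)$ form a subcomplex of the cellular complex of $\SF^p$ on $\comp\Sigma$. The quotient has a filtration with graded pieces $C_c^{p,\bul}(\Sigma^\tau)$ for nonzero $\tau$, so it has no cohomology in degrees below $p$. Hence $H^{p,q}_c(\Sigma)\simeq H^{p,q}(\comp\Sigma)$ for $q<p$, and (1) is equivalent to (2).

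Let $x$ lie in the relative interior of $\sigma$. The open star of $\sigma$ is a conical neighborhood of $x$. So the local cohomology at $x$ is the compactly supported cohomology of this star, which is computed by $\bigoplus_{\eta\supseteq\sigma}\SF^p(\eta)$. Lemma~\ref{lem:split} gives
\[H^q_{\{x\}}(|\Sigma|,\SF^p)\simeq\bigoplus_{j=0}^{|\sigma|}\ext^jM_\sigma\otimes H_c^{p-j,\,q-|\sigma|}(\Sigma^\sigma).\]
If $q<p$, then $q-|\sigma|<p-j$ in every summand, so (2) implies (3). The summand $j=|\sigma|$ gives the converse.

Finally, under (1), the ring morphism $K(\Sigma)\to A^\bul(\Sigma)$ which kills $K^{p,q}$ for $p>q$ is a quasi-isomorphism. Formality now follows from Theorem~\ref{thm:model}. \qed

\section{Operations on fans}\label{sec:operations}

All fans are unimodular from now on. We first express their homology through linear relations between the multivectors of their cones. In this section $p\geq1$.

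\subsection{The complex of relations}

For a cone $\tau$, let $[\tau]\in\ext^{|\tau|}\Z^{\Sigma_1}$ be the wedge product of its rays in some order, and let $\nu_\tau$ be the image of $[\tau]$ in $\ext^{|\tau|}N$. Let $T^p_\tau$ be the group spanned by the $[\eta]$ with $\tau\subseteq\eta\in\Sigma_p$, and let $V^p_\tau\subseteq\ext^pN$ be spanned by the corresponding $\nu_\eta$. Define the group of relations $R^p_\tau$ by the exact sequence
\[0\to R^p_\tau\to T^p_\tau\to V^p_\tau\to0.\]
Let $\partial$ be the simplicial boundary map. We get a chain complex $V^p(\Sigma)$ with term $\bigoplus_{\tau\in\Sigma_q}[\tau]\otimes V^p_\tau$ in degree $q\geq0$ and differential $\partial\otimes1$. The complexes $T^p(\Sigma)$ and $R^p(\Sigma)$ are defined in the same way. All three depend only on the cones of dimension $p$.

\begin{lemma}\label{lem:V}
The dual of $V^p(\Sigma)$ computes $H^{p,\bul}(\comp\Sigma)$, compatibly with restriction to subfans.
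\end{lemma}

\begin{proof}
This is a form of \cite[Theorem 1.7]{AP24}, which we deduce from Theorem~\ref{thm:model}. By Lemma~\ref{lem:split}, $\SF^\bul(\infty_\tau)$ is the part of $\SF^\bul(\tau)$ killed by contraction with $N_\tau$. So $\bigoplus_\tau x_\tau\SF^\bul(\infty_\tau)$ is a subcomplex of $K(\Sigma)$. Filter both complexes by the size of the support of a monomial. The associated graded map is the sum of the inclusions $x_\tau\SF^\bul(\infty_\tau)\to x_\tau\cK(\infty_\tau)$, which are quasi-isomorphisms by Lemma~\ref{lem:poincare}. The subcomplex thus computes $H^{\bul,\bul}(\comp\Sigma)$.

The map $v\mapsto\nu_\tau\wedge v$ identifies $\SF_{p-|\tau|}(\infty_\tau)$ with $V^p_\tau$. Under this identification the transpose of $\kappa$ is $\partial\otimes1$, up to a sign depending only on the degree.
\end{proof}

We write $H_{p,q}(\comp\Sigma)$ for $H_q(V^p(\Sigma))$. The universal coefficient theorem gives
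\begin{equation}\label{eq:UCT}
H^{p,q}(\comp\Sigma)\simeq\Hom(H_{p,q}(\comp\Sigma),\Z)\oplus\Ext(H_{p,q-1}(\comp\Sigma),\Z).
\end{equation}
A chain $\sum_\eta w(\eta)[\eta]\otimes\nu_\eta$ of degree $p$ is a cycle exactly when $w$ is balanced, so $H_{p,p}(\comp\Sigma)=\MW_p(\Sigma)$. The complex $T^p(\Sigma)$ is the direct sum of the augmented chain complexes of the simplices $\eta\in\Sigma_p$. It is acyclic, and therefore
\begin{equation}\label{eq:R}
H_{p,q}(\comp\Sigma)\simeq H_{q-1}(R^p(\Sigma)).
\end{equation}
In particular, a subfan of an orthant has $R^p=0$, and has no homology for $p\geq1$.

\subsection{Adding independent rays}

\begin{lemma}\label{lem:rays}
Let $\Sigma$ be a fan with lattice $N\oplus\Z^W$. Assume that each ray of $\Sigma$ either lies in $N_\R$ or is generated by a basis vector $w\in W$. Let $\Sigma'$ be the subfan of cones in $N_\R$. Then $H_{p,q}(\comp{\Sigma'})\to H_{p,q}(\comp\Sigma)$ is an isomorphism.
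\end{lemma}

\begin{proof}
The algebra $\ext^\bul(N\oplus\Z^W)$ is graded by the subsets $J\subseteq W$. Thus $V^p_\tau=\bigoplus_JV^p_{\tau,J}$, where $V^p_{\tau,J}$ is spanned by those $\nu_\eta$ with $\eta\cap W=J$. This decomposes $V^p(\Sigma)$, and the summand $J=\varnothing$ is $V^p(\Sigma')$. If $w\in J$, then $V^p_{\tau,J}=V^p_{\tau\cup\{w\},J}$ for all $\tau$. So wedging the first tensor factor with $[w]$ is a contracting homotopy of the summand of $J$.
\end{proof}

\subsection{Gluing}

Let $\Sigma'$ and $\Sigma''$ be fans whose lattices $N'$ and $N''$ have a common direct summand $N_0$. Let $F$ be the set of rays of $\Sigma''$ outside $N_{0,\R}$, and let $\Gamma$ be the subfan of $\Sigma''$ formed by the cones disjoint from $F$.

\begin{lemma}[Gluing lemma]\label{lem:glue}
Assume that
\begin{enumerate}
\item $\Gamma$ is a subfan of $\Sigma'$;
\item the rays in $F$ identify $N''/N_0$ with $N(F)$, and $F$ is not a cone of $\Sigma''$;
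\item $V^p_\tau(\Sigma'')\cap\ext^pN_0=V^p_\tau(\Gamma)$ for all $p$ and all $\tau\in\Gamma$.
\end{enumerate}
Then $\Sigma=\Sigma'\cup\Sigma''$ is a unimodular fan for the lattice $N=N'\oplus_{N_0}N''$. It is saturated if $\Sigma'$ and $\Sigma''$ are. There are exact sequences
\[0\to V^p(\Gamma)\to V^p(\Sigma')\oplus V^p(\Sigma'')\to V^p(\Sigma)\to0,\]
and likewise for $R^p$.
\end{lemma}

\begin{proof}
By (2), a cone $\eta$ of $\Sigma''$ meets $N'_\R$ in its face $\eta\setminus F$, which belongs to $\Sigma'$ by (1). So $\Sigma$ is a fan. It is unimodular because $N'$ and $N''$ are direct summands of $N$. The sequence for $V^p$ is exact by (3), since $\ext^pN'\cap\ext^pN''=\ext^pN_0$. The sequence for $T^p$ is clearly exact, and the one for $R^p$ follows.

Saturation needs checking only at $\tau\in\Gamma$. There, $\SF_1(\tau)$ is the sum of the corresponding lattices $\SF_1'$ and $\SF_1''$ for $\Sigma'$ and $\Sigma''$. Since $V^{|\tau|+1}_\tau=\nu_\tau\wedge\SF_1(\tau)$, condition (3) gives $\SF_1''\cap N_0\subseteq\SF_1'$. Hence $\SF_1(\tau)\cap N'=\SF_1'$, a direct summand of $N'$. The image of $\SF_1(\tau)$ in $N/N'=N(F)$ is spanned by a subset of $F$, so it is a direct summand too. Thus $N/\SF_1(\tau)$ is torsion-free.
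\end{proof}

\subsection{Caps}\label{sec:caps}

Fix $d\geq1$. Let $S$ be a set of rays of $\Sigma'$ whose primitive vectors are part of a basis, and assume that all subsets of $S$ of size at most $d$ are cones. Take a set $F$ of $d+1$ new elements. We call $L(S):=L_d(S\sqcup F)$ the \emph{cap} on $S$.

Lemma~\ref{lem:glue} applies to $\Sigma''=L(S)$ and $N_0=\Z^S$. Indeed, for $p\leq d$ we have $V^p_\tau(L(S))=\nu_\tau\wedge\ext^{p-|\tau|}N''$ and $V^p_\tau(\Gamma)=\nu_\tau\wedge\ext^{p-|\tau|}N_0$, which gives (3). Since $\Gamma$ is a subfan of an orthant, the fan $\Sigma=\Sigma'\cup L(S)$ satisfies
\begin{equation}\label{eq:cap}
H_{p,q}(\comp\Sigma)=H_{p,q}(\comp{\Sigma'})\oplus H_{p,q}(\comp{L(S)})\qquad(p\geq1).
\end{equation}
The second summand vanishes for $p\neq q$.

\section{Realization of groups}\label{sec:groups}

We now prove Theorem~\ref{thm:groups}. The condition is necessary: the last differential of $V^p(\Sigma)$ is onto, so $H_{p,0}(\comp\Sigma)=0$, and $H^{p,1}(\comp\Sigma)$ is torsion-free by \eqref{eq:UCT}. For the converse, we first realize one cyclic group at a time by fans which are not balanced. We then complete their union to a tropical fan.

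\subsection{Blocks}

Fix $p>q\geq1$ and put $k=p-q$. Let $C$ be a set with more than $q$ elements, called the \emph{core}, and let $E=C\sqcup\{a_1,b_1\}\sqcup\dots\sqcup\{a_k,b_k\}$. The \emph{block} $\Theta$ is the fan obtained from $U=L_{p-1}(E)$ by adding the $p$-cones which consist of $q$ elements of $C$ and one element of each pair. It is a subfan of the fan of projective space, so it is saturated and unimodular.

\begin{lemma}\label{lem:block}
Let $u_j=[a_j]+[b_j]$.
\begin{enumerate}
\item Wedging relations with $u_1\wedge\dots\wedge u_k$ gives an isomorphism $R^q(L_q(C))\simeq R^p(\Theta)$. Consequently $H_{p,\bul}(\comp\Theta)$ is $\Z$, in degree $q$. Under \eqref{eq:R}, it is generated by
\begin{equation}\label{eq:generator}
\sum_{\gamma\subseteq C,\ |\gamma|=q}\partial[\gamma]\otimes[\gamma]\wedge u_1\wedge\dots\wedge u_k.
\end{equation}
\item Let $S=C'\cup\{a_1,\dots,a_k\}$, where $C'\subseteq C$ omits $q+1$ elements. Then $\Theta$ satisfies conditions (2) and (3) of Lemma~\ref{lem:glue} for $N_0=\Z^S$.
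\end{enumerate}
\end{lemma}

\begin{proof}
Grade $\ext^\bul\Z^E$ by the degrees in $C$ and in each of the $k$ pairs. The $p$-cones of $\Theta$ span the part of degree $(q,1,\dots,1)$. Put $u_C=\sum_{c\in C}[c]$ and $u=u_C+u_1+\dots+u_k$. An element $r$ maps to zero in $\ext^\bul N(E)$ if and only if $u\wedge r=0$.

(1) For $r$ of degree $(q,1,\dots,1)$, this equation splits into $u_C\wedge r=0$ and $u_j\wedge r=0$ for all $j$. Its solutions are the elements $r_0\wedge u_1\wedge\dots\wedge u_k$ with $r_0\in\ext^q\Z^C$ and $u_C\wedge r_0=0$. A nonzero solution lies in $T^p_\tau$ if and only if $\tau\subseteq C$ and $r_0\in T^q_\tau$. This gives the isomorphism. The rest follows from \eqref{eq:R}, because $H_{q,\bul}(\comp{L_q(C)})$ is generated by the constant Minkowski weight.

(2) The set $E\setminus S$ has $p+1$ elements, so it is not a cone. In dimensions below $p$, condition (3) holds as it does for caps. Now let $\tau\subseteq S$, and suppose that $r\in T^p_\tau(\Theta)$ and $r'\in\ext^p\Z^S$ have the same image in $\ext^pN(E)$. Let $\iota$ be the contraction with the coordinate form of an element of $C\setminus C'$. Applying $\iota$ to $u\wedge(r-r')=0$ gives $r-r'=u\wedge\iota r$.

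Thus $-u_j\wedge\iota r$ is a homogeneous component of $r'$. All its monomials contain $b_j\notin S$, so it vanishes. Hence $r'=r-u_C\wedge\iota r$ has degree $(q,1,\dots,1)$, and it is a combination of $p$-cones of $\Theta$ contained in $S$. For $\rho\in\tau$ we have $e_\rho\wedge r'=0$ in $\ext^\bul N(E)$, and so also in the subalgebra $\ext^\bul\Z^S$. These cones therefore contain $\tau$.
\end{proof}

\subsection{Cyclic groups}

\begin{prop}\label{prop:cyclic}
Let $p>q\geq1$. Let $G=\Z$, or let $G=\Z/m$ with $m\geq2$ and $q\geq2$. There is a saturated unimodular fan $Y$ of dimension $p$, with subfans $U_i\simeq L_{p-1}(E_i)$ whose lattices $N(E_i)$ are direct summands of the lattice of $Y$, such that
\begin{itemize}
\item $H_{p',\bul}(\comp Y)=\bigoplus_iH_{p',\bul}(\comp{U_i})$ for $1\leq p'<p$;
\item $H_{p,\bul}(\comp Y)$ is $G$, placed in degree $q$ if $G=\Z$ and in degree $q-1$ otherwise.
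\end{itemize}
In both cases, $H^{p,\bul}(\comp Y)$ is $G$, in degree $q$.
\end{prop}

\begin{proof}
For $G=\Z$, take a block. Let now $G=\Z/m$. Take disjoint sets $\gamma_0,\dots,\gamma_m$ of size $q$, and start with the $p$-skeleton of the orthant on
\[W=\gamma_0\sqcup\dots\sqcup\gamma_m\sqcup\{a_1,\dots,a_k\}.\]
For $0\leq i\leq m$, glue a block $\Theta_i$ whose core consists of $\bigcup_{j\neq i}\gamma_j$ and of $q+1$ new elements, and whose pairs are $\{a_l,b_{i,l}\}$ with $b_{i,l}$ new. By Lemmas~\ref{lem:glue} and~\ref{lem:block}, this gives a saturated fan $\widehat Y$ with $R^{p'}(\widehat Y)=\bigoplus_iR^{p'}(\Theta_i)$ for all $p'\geq1$. We obtain $Y$ by deleting the $p$-cones $\eta_j=\gamma_j\cup\{a_1,\dots,a_k\}$, and we let $U_i$ be the $(p-1)$-skeleton of $\Theta_i$. The assertion for $p'<p$ is then clear.

Let $D_j$ be the augmented chain complex of the boundary of the simplex $\gamma_j$, with $[\tau]$ in degree $|\tau|$. Its homology is $\Z\,\partial[\gamma_j]$, in degree $q-1$. By Lemma~\ref{lem:block}(1), the cone $\eta_j$ can occur in an element of $R^p_\tau(\widehat Y)$ only if $\tau\subsetneq\gamma_j$. Taking the coefficients of $[\eta_j]=[\gamma_j]\wedge[a_1]\wedge\dots\wedge[a_k]$ therefore defines a chain map
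\[R^p(\widehat Y)\longrightarrow\bigoplus_jD_j\]
with kernel $R^p(Y)$.

This map is onto. Given $\tau\subsetneq\gamma_j$, choose $\rho\in\gamma_j\setminus\tau$ and $i\neq j$. In the block $\Theta_i$, the relation $[\gamma_j\setminus\rho]\wedge u_C\wedge u_1\wedge\dots\wedge u_k$ belongs to $R^p_\tau$ and contains $\eta_j$ with coefficient $\pm1$. It contains no other deleted cone, because $\gamma_j\setminus\rho$ is not empty.

The generator \eqref{eq:generator} of $\Theta_i$ is sent to $\sum_{j\neq i}\partial[\gamma_j]$. On homology we thus get the square matrix of size $m+1$ with zeros on the diagonal and ones elsewhere. It is injective, with cokernel $\Z/m$. So $R^p(Y)$ has homology $\Z/m$, in degree $q-2$, and \eqref{eq:R} gives the second assertion. The statement on cohomology follows from \eqref{eq:UCT}.

Saturation could be lost only at a cone $\tau=\eta_j\setminus\rho$. If $\rho\in\gamma_j$, no cone containing $\tau$ contains a ray $b_{i,l}$. If $\rho=a_l$, no such cone contains a new core element. In both cases, the set of rays of the cones containing $\tau$ misses a new ray of each block. The lattice has one defining relation per block, so this set of rays is part of a basis.
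\end{proof}

\subsection{Completion to a tropical fan}

If all the $G^{p,q}$ vanish, a linear space will do. Otherwise, decompose them into cyclic groups. Let $Y$ be the union of the corresponding fans of Proposition~\ref{prop:cyclic}, in the direct sum of their lattices. The complexes $V^p$ add up. So $Y$ is saturated, has dimension at most $d$, and has the required off-diagonal cohomology. Its groups $H_{p,p-1}$ are torsion-free. If $U_1,\dots,U_r$ are all the distinguished linear spaces, then $\MW_k(Y)=\bigoplus_i\MW_k(U_i)$ for every $k\geq1$.

We modify $Y$ in three steps. None of them changes the groups $H_{p,q}$ with $q<p$.

\subsubsection{Thickening}
Let $F_i$ be a new set with $d-\dim U_i+1$ elements, and put $Z_i=U_i\times L_{|F_i|-1}(F_i)$. This is a smooth saturated tropical fan of dimension $d$. Glue $Z_i$ to $Y$ along $U_i$. Condition (3) of Lemma~\ref{lem:glue} holds because the groups $V^p_\tau(Z_i)$ are graded by the degree in $N(F_i)$.

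By Theorem~\ref{thm:AP}, the homology of $\comp{U_i}$ and of $\comp{Z_i}$ consists of Minkowski weights, so the former injects into the latter. The long exact sequence then shows that the new fan $Y'$ has the off-diagonal homology of $Y$, and that $\MW_k(Y')=\bigoplus_i\MW_k(Z_i)$ for $k\geq1$.

\subsubsection{Attaching caps}
Choose a facet $\sigma_i$ of $Z_i$ for $1\leq i\leq r$. Let $\sigma_{r+1},\dots,\sigma_s$ be the maximal cones of $Y'$ which lie in no $Z_i$. Take disjoint new sets $\phi_1,\dots,\phi_s$ of size $d$, let $W$ be their union, and add a direct summand $\Z^W$ to the lattice. Add as cones all subsets of size at most $d$ of $W$ and of the sets $\sigma_i\cup\phi_i$.

The result is a subfan of $Y'\times\R_{\geq0}^W$, with the homology of $Y'$ by Lemma~\ref{lem:rays}. It is saturated: each lattice $\SF_1(\tau)$ is the direct sum of a coordinate sublattice of $\Z^W$ with either the lattice $\SF_1(\tau)$ of $Y'$, or some $N_{\sigma_i}$, or zero.

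Now glue the $d$-dimensional caps $Z_0:=L(W)$ and $L_i:=L(\sigma_i\cup\phi_i)$ for $1\leq i\leq s$. Let $\cD$ be the set of all facets of $Z_0,\dots,Z_r$. Glue a further cap $L(\eta)$ on each $\eta\in\cD$ other than $\sigma_1,\dots,\sigma_r,\phi_1,\dots,\phi_s$. Call the resulting saturated fan $\widehat\Sigma$.

We call $Z_0,\dots,Z_r$ the \emph{negative pieces}, and the $L_i$ and $L(\eta)$ the \emph{positive pieces}. They cover $\widehat\Sigma$. By \eqref{eq:cap}, the off-diagonal homology has not changed, and
\begin{equation}\label{eq:pieces}
\MW_k(\widehat\Sigma)=\bigoplus_{P\text{ a piece}}\MW_k(P)\qquad(k\geq1).
\end{equation}
Each cone of $\cD$ lies in exactly two pieces, one of each sign. Every other $d$-cone lies in a single piece, which is positive. The graph with the pieces as vertices and $\cD$ as set of edges is a tree. Indeed, $Z_0$ is joined to each $L_i$ by $\phi_i$, the piece $L_i$ is joined to $Z_i$ by $\sigma_i$ for $i\leq r$, and the $L(\eta)$ are leaves.

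\subsubsection{Deleting facets}
Put $\Sigma=\widehat\Sigma\setminus\cD$. Let $[P]$ be the weight equal to one on the facets of a piece $P$; it generates $\MW_d(P)$. The Minkowski weight
\begin{equation}\label{eq:fundamental}
[\Sigma]:=\sum_{P\text{ positive}}[P]-\sum_{P\text{ negative}}[P]
\end{equation}
vanishes on $\cD$ and equals one on every $d$-cone of $\Sigma$. The idea of cancelling cones of negative weight against positive cycles is borrowed from Babaee and Huh \cite{BH17}.

Let $\eta\in\cD$ and $\rho\in\eta$, and let $P$ be the positive piece containing $\eta$. The primitive vectors of $P$ sum to zero. So $\nu_\eta$ is an integer combination of the multivectors of the other facets of $P$ containing $\eta\setminus\rho$. None of these facets is in $\cD$, because the cones of $\cD$ in $P$ are pairwise disjoint and $d\geq2$.

It follows that $\Sigma$ has pure dimension $d$, so it is tropical. It also follows that $V^d_\tau(\Sigma)=V^d_\tau(\widehat\Sigma)$ for all $\tau\in\Sigma$. In particular $\Sigma$ is saturated, and the quotient $V^d(\widehat\Sigma)/V^d(\Sigma)$ is $\Z^{\cD}$, in degree $d$. The induced map $\MW_d(\widehat\Sigma)\to\Z^\cD$ assigns to an edge of the tree the sum of the coefficients of its two ends. It is onto, with kernel $\Z[\Sigma]$. Hence $\MW_d(\Sigma)=\Z[\Sigma]$, and all the other homology groups of $\Sigma$ are those of $\widehat\Sigma$. By \eqref{eq:UCT}, $H^{p,q}(\comp\Sigma)\simeq G^{p,q}$ for $0<q<p\leq d$.

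\subsection{Poincar\'e duality for the Chow ring}

The fans $\Sigma$ and $\widehat\Sigma$ are saturated, and their groups $H_{k,k-1}$ are torsion-free. By \eqref{eq:AP} and \eqref{eq:UCT}, their Chow groups are the duals of their groups of Minkowski weights. In particular, $\deg\colon A^d(\Sigma)\to\Z$ is an isomorphism. For $0<k<d$, restriction gives
\[A^k(\Sigma)=A^k(\widehat\Sigma)\simeq\bigoplus_PA^k(P)\]
by \eqref{eq:pieces}. For $a\in A^k(\Sigma)$ and $b\in A^{d-k}(\Sigma)$, equation \eqref{eq:fundamental} yields
\[\deg_\Sigma(ab)=\sum_P\pm\deg_P(a|_P\cdot b|_P).\]
The pairing on each piece is perfect by Theorem~\ref{thm:AP}, so this orthogonal sum is perfect. This completes the proof of Theorem~\ref{thm:groups}. \qed

\section{Realization of subrings}\label{sec:rings}

This section proves Theorem~\ref{thm:rings}, and coefficients are rational throughout. Necessity follows from Theorem~\ref{thm:model}. For sufficiency, we first embed algebras concentrated on the diagonal into Chow rings. We then use the multiplicative model $K(\Sigma)$ to reach the other bidegrees.

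\subsection{Subalgebras of Chow rings}

\begin{prop}\label{prop:chow}
Let $C=\bigoplus_{k\geq0}C_k$ be a finite-dimensional graded $\Q$-algebra, commutative in the ordinary sense, with $C_0=\Q$. Then $C$ is a graded subalgebra of $A^\bul(X,\Q)$ for some unimodular fan $X$.
\end{prop}

The relations of a Chow ring are generated by products of linear forms, and we have to bring arbitrary relations into this shape. The tool is a standard consequence of the Bott--Samelson resolution \cite{Dem74}; see \cite{AF} for the facts on equivariant cohomology used below.

\begin{lemma}\label{lem:BS}
Let $P=\Q[x_1,\dots,x_n,y_1,\dots,y_n]$, and let $R$ be its quotient by the polynomials $\sum_ix_i^k-\sum_iy_i^k$ for $k\geq1$. There is a morphism of graded $P$-algebras $R\to\widetilde R$, split injective as a map of $P$-modules, where $\widetilde R$ is the quotient of a standard graded polynomial ring $P[\xi_1,\dots,\xi_l]$ by linear forms and products of two linear forms.
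\end{lemma}

\begin{proof}
By Borel's presentation, $R$ is the cohomology of the variety of complete flags in $\mathbb C^n$, equivariant for the diagonal torus, with degrees halved. Let $\widetilde R$ be the equivariant cohomology of the Bott--Samelson variety of a reduced word for the longest permutation. This smooth projective variety has an equivariant birational morphism $\pi$ to the flag variety. So $\pi_*$ is an $R$-linear retraction of $\pi^*$.

The Bott--Samelson variety is a tower of $\mathbb P^1$-bundles, each the projectivization of an extension of two equivariant line bundles. By the projective bundle formula, $\widetilde R$ is the quotient of $\Q[x,\xi]$ by relations $(\xi_j-\alpha_j)(\xi_j-\beta_j)$ with $\alpha_j$ and $\beta_j$ linear. Finally, each $\pi^*y_i$ is a linear form in $x$ and $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chow}]
If $c\in C_k$ with $k\geq1$, then $C[t]/(t^k-c)$ is free of finite rank over $C$. After adjoining such a root for each generator, $C$ lies in the subalgebra generated in degree one. We may therefore assume that $C=S/(z_1,\dots,z_m)$, where $S$ is a standard graded polynomial ring and the $z_h$ are nonzero forms. Fix $D\geq1$, at least as large as their degrees, such that $C_k=0$ for $k>D$.

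Let $z$ be one of the $z_h$, of degree $e$. Write $z=\sum_ic_i\ell_i^e$ with $c_i\in\Q$ and $\ell_i$ linear. Inverting a Vandermonde matrix gives $w_0,\dots,w_D\in\Q$ with $\sum_jw_jj^k=\delta_{k,e}$ for $0\leq k\leq D$. Then $\sum_{i,j}c_iw_j(j\ell_i)^k=\delta_{k,e}\,z$. Clear the denominators of the $c_iw_j$ and sort the terms by sign. This produces linear forms $\lambda_1,\dots,\lambda_n,\mu_1,\dots,\mu_n$, repetitions allowed, and an integer $c\neq0$ such that
\begin{equation}\label{eq:powers}
\sum_i\lambda_i^k-\sum_i\mu_i^k=c\,\delta_{k,e}\,z\qquad(0\leq k\leq D).
\end{equation}
The two lists have the same length by the case $k=0$.

Tensor the map of Lemma~\ref{lem:BS} with $S$ along $x_i\mapsto\lambda_i$, $y_i\mapsto\mu_i$. Do this for each $z_h$, and take the tensor product over $S$ of the resulting maps. We get a morphism of graded algebras which is split injective over $S$. By \eqref{eq:powers}, its source is the quotient of $S$ by $z_1,\dots,z_m$ and by forms of degree greater than $D$, so it is $C$. Its target has the form
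\[C'=\Q[t_1,\dots,t_r]\Big/\Bigl(\,\prod_{v\in E_j}\ell_v\ :\ j=1,\dots,s\Bigr),\]
where the $E_j$ are disjoint index sets and the $\ell_v$ are linear forms. We scale the $\ell_v$ to have integer coefficients.

The total space of $\bigoplus_v\mathcal O(\ell_v)$ over $(\mathbb P^D)^r$ is a smooth toric variety with Chow ring $\Q[t]/(t_1^{D+1},\dots,t_r^{D+1})$. Its fan has a ray for each $v$, with divisor class $\ell_v$. Let $X$ be the subfan obtained by deleting the cones which contain some $E_j$. Then $A^\bul(X,\Q)=C'/(t_1^{D+1},\dots,t_r^{D+1})$. This agrees with $C'$ in degrees at most $D$, so it still contains $C$.
\end{proof}

\subsection{Adding exterior variables}

Let $\Lambda$ be the exterior algebra on generators $\theta_1,\dots,\theta_n$ of bidegree $(1,0)$, with $n\geq1$. Classes of this bidegree cannot exist on a compactified fan, but their products with classes having $q\geq1$ can.

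\begin{lemma}\label{lem:exterior}
For every unimodular fan $X$, there are a unimodular fan $\Sigma$ and a morphism of bigraded rings
\[\psi\colon H^{\bul,\bul}(\comp\Sigma)\longrightarrow H^{\bul,\bul}(\comp X)\otimes\Lambda\]
which is surjective in bidegrees with $q\geq1$ and injective in bidegrees with $q\geq2$.
\end{lemma}

\begin{proof}
Let $N$ be the lattice of $X$, and let $f_1,\dots,f_n$ be the standard basis of $\Z^n$. For a maximal cone $\sigma$ of $X$, let $\widehat\sigma$ be the cone generated by $\sigma$ and the $n$ vectors $f_j+\sum_{\rho\in\sigma}e_\rho$. It is unimodular, with lattice $N_\sigma\oplus\Z^n$. A point of $\widehat\sigma$ outside $\sigma$ projects to the relative interior of $\sigma$. So $\widehat\sigma\cap\widehat{\sigma'}=\sigma\cap\sigma'$ for $\sigma\neq\sigma'$, and the $\widehat\sigma$ are the maximal cones of a fan $\Sigma$.

For $\tau\in X$, the algebra $\SF^\bul(\tau)$ of $\Sigma$ is the tensor product of that of $X$ with $\Lambda$. Setting the variables of the new rays to zero thus gives a surjection of differential graded algebras
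\[K(\Sigma)\longrightarrow K(X)\otimes\Lambda,\]
where $\Lambda$ has the zero differential. Each new ray lies in a single maximal cone. So the kernel $I$ is the direct sum of the kernels of the surjections $K(\widehat\sigma)\to K(\sigma)\otimes\Lambda$, where a cone stands for the fan of its faces.

For a single cone, $K(\sigma)$ is the Koszul complex $\Sym M_\sigma\otimes\ext^\bul M_\sigma$, which has cohomology only for $q=0$. Hence $I$ has no cohomology for $q\geq2$. The long exact sequence gives the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rings}}

We use the Grassmann envelope, a classical device in the theory of superalgebras. Choose $n\geq1$ such that $B^{p,q}=0$ for $p-q>n$. Let $\Lambda'$ be a second exterior algebra, on odd generators $\theta'_1,\dots,\theta'_n$, and use the sign rule in all tensor products. The subalgebra
\[C:=\bigoplus_{p,q}B^{p,q}\otimes(\Lambda')^{p-q}\ \subseteq\ B\otimes\Lambda'\]
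consists of even elements, so it is commutative. Grade it by $q$. Then $C_0=\Q$, and Proposition~\ref{prop:chow} embeds $C$ in some $A^\bul(X,\Q)$.

The element $\omega=\sum_j\theta'_j\theta_j$ is central in $B\otimes\Lambda'\otimes\Lambda$, and $\omega^k\neq0$ for $k\leq n$. Sending $b\in B^{p,q}$ to $b\,\omega^{p-q}$ therefore defines an injective morphism of bigraded algebras
\[\varphi\colon B\longrightarrow C\otimes\Lambda\ \subseteq\ H^{\bul,\bul}(\comp X,\Q)\otimes\Lambda.\]
Take $\Sigma$ and $\psi$ as in Lemma~\ref{lem:exterior}. Apart from the constants, $B$ lives in bidegrees with $q\geq1$. So $\varphi$ has a bigraded linear lift $\widetilde\varphi\colon B\to H^{\bul,\bul}(\comp\Sigma,\Q)$ with $\widetilde\varphi(1)=1$, which is necessarily injective. If $b$ and $b'$ are homogeneous and nonconstant, then $\widetilde\varphi(bb')-\widetilde\varphi(b)\widetilde\varphi(b')$ lies in the kernel of $\psi$ and has $q\geq2$. It is therefore zero, and $\widetilde\varphi$ is an embedding of algebras.

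It remains to make the fan tropical. Glue a cap of dimension $d=\dim\Sigma$ on each maximal cone of $\Sigma$. The resulting fan $\Sigma^+$ is the union of the caps, and each $d$-cone lies in exactly one of them, so $\Sigma^+$ is tropical. By \eqref{eq:cap} and Lemma~\ref{lem:V}, the restriction morphism
\[H^{\bul,\bul}(\comp{\Sigma^+},\Q)\longrightarrow H^{\bul,\bul}(\comp\Sigma,\Q)\times\prod_\sigma H^{\bul,\bul}(\comp{L(\sigma)},\Q)\]
is bijective for $p\geq1$. Extending classes with $p\geq1$ by zero on the caps thus embeds the algebra $H^{\bul,\bul}(\comp\Sigma,\Q)$ in $H^{\bul,\bul}(\comp{\Sigma^+},\Q)$. \qed

\section{Examples and further questions}\label{sec:examples}

We illustrate Theorems~\ref{thm:model} and~\ref{thm:criterion}, and explain why Theorem~\ref{thm:rings} is stated for embeddings.

\subsection{Two examples}

\begin{example}[An off-diagonal class]
The smallest block has rays $c_1,c_2,a,b$, with primitive vectors summing to zero, and the four facets $\{c_i,a\}$ and $\{c_i,b\}$. Its group $H^{2,1}$ is $\Z$. Writing $\theta_\rho$ for the coordinate forms on $\Z^4$, a generator is represented in $K^{2,1}$ by
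\[x_{c_1}(\theta_a-\theta_{c_2})+x_a(\theta_b-\theta_{c_1}).\]
Indeed, the differential of this element is $x_ax_b-x_{c_1}x_{c_2}=0$, and it takes the value one on the cycle $\sum_i[c_i]\otimes e_{c_i}\wedge(e_a+e_b)$.
\end{example}

\begin{example}[Full Hodge isomorphism without smoothness]
If a unimodular fan has convex support, the sheaves $\SF^p$ are constant on it. Their local cohomology vanishes below the dimension of the fan, so Theorem~\ref{thm:criterion} applies. The conditions of that theorem also pass to skeleta, since $V^p$ depends only on the $p$-cones. They therefore hold for all skeleta of such fans and of smooth saturated unimodular tropical fans.
\end{example}

\subsection{Vanishing forced by the Chow ring}

\begin{prop}\label{prop:free}
Let $\Sigma$ be a unimodular fan. If $\Sym^pA^1(\Sigma,\Q)\to A^p(\Sigma,\Q)$ is injective, then $H^{p,q}(\comp\Sigma,\Q)=0$ for all $q\neq p$.
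\end{prop}

\begin{proof}
Suppose that $x_\rho=0$ in $A^1(\Sigma,\Q)$. Then $e_\rho$ is not in the span of the other rays. Deleting the cones which contain $\rho$ does not change the rational Chow ring. It does not change the rational homology either, by the proof of Lemma~\ref{lem:rays} over $\Q$. So we may assume that all the $x_\rho$ are nonzero, and that the rays span $N_\Q$.

Since a symmetric algebra is a domain, the hypothesis now implies that every set of at most $p$ rays is a cone. Hence $\SF^k(\tau)_\Q=\ext^kM_\Q$ whenever $k+|\tau|\leq p$. Thus $K^{p,\bul}(\Sigma)_\Q$ is the part of degree $p$ of the Koszul complex of the polynomial ring $\Q[x_\rho]$ on a basis of $M_\Q$. This basis gives linearly independent linear forms, so the complex is exact except at $q=p$. We conclude by Theorem~\ref{thm:model}.
\end{proof}

For instance, let $B=\Q[t]/(t^3)\oplus\Q y$, with $t$ of bidegree $(1,1)$, $y$ of bidegree $(2,1)$, and $ty=0$. This algebra satisfies the conditions of Theorem~\ref{thm:rings}, and its diagonal part is the Chow ring of the projective plane. By Proposition~\ref{prop:free}, it is not the cohomology ring of any compactified unimodular fan.

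\subsection{Questions}

Two problems are left open by our results.

\smallskip
\noindent-- Is every finite-dimensional bigraded commutative $\Q$-algebra without unit, concentrated in bidegrees $p>q>0$, isomorphic to the ideal $\bigoplus_{p>q}H^{p,q}(\comp\Sigma,\Q)$ of some unimodular fan?

\smallskip
\noindent-- Which Chow rings of unimodular fans occur as the entire tropical cohomology ring of a compactified unimodular fan?

\end{document}
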